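# The Erdős–Ko–Rado and Hilton–Milner theorems for polynomials over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of polynomials of degree at most $k$ over $\mathbb F_q$ is $t$-intersecting if any two members agree at $t$ or more points. We classify the largest such families for all $1\le t<k<q$. We determine the largest nontrivial families exactly, in every degree, whenever $q\ge Ct$ for an absolute constant $C$. For $k\ge t+2$ we show that every $t$-intersecting family lies in a $t$-star apart from $O(tq^{k-t})$ members. Both the range $q\ge Ct$ and this error term are optimal up to constants. We also prove the exact Hilton–Milner theorem in any number of variables when $q$ is large in terms of the degree.

## 1. Introduction

Let $P_k$ be the space of polynomials in $\mathbb F_q[x]$ of degree at most $k<q$, that is, the Reed–Solomon code. We identify a polynomial with its graph in $\mathbb F_q^2$. A family $\mathcal F\subseteq P_k$ is *$t$-intersecting* if $|f\cap g|\ge t$ for all $f,g\in\mathcal F$, and *intersecting* if this holds with $t=1$.

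A *column* is a vertical line, identified with its $x$-coordinate. A *$t$-set* is a set $T$ of $t$ points in distinct columns. The *$t$-star* $S(T)=\{f\in P_k:T\subseteq f\}$ has $q^{k+1-t}$ members. A $1$-star is called a star.

### Previous results

Adriaensen [A1] proved that a $t$-intersecting family has at most $q^{k+1-t}$ members, and that for $t=1$ and $k\ge2$ only stars attain this bound. For $2\le t<k$, to our knowledge, the extremal families were known only when $k=q-1$, where $P_k$ is the full Hamming space [M, AK].

Stability has been studied for $t=1$. Aguglia, Csajbók and Weiner [ACW] showed that, apart from small $q$, an intersecting family with more than $q^k-q^{k-1}$ members lies in a star. Adriaensen [A2, A3] lowered the threshold to $q^k/\sqrt2+O_k(q^{k-1})$. His results also allow agreement at infinity, a variant we do not treat. He notes in [A3] that $1/\sqrt2$ is the limit of his method, and formulates the *Hilton–Milner property* as the goal. For the full Hamming space see Borg [B].

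For polynomials of degree at most $d\ge2$ in $n\ge2$ variables, with $q\ge3$, Asgarli, Csajbók and Yip [ACY] proved that all maximum intersecting families are stars if and only if $q$ is odd or $d>n$.

### New results

**Theorem 1.** *Let $1\le t<k<q$. Every $t$-intersecting family in $P_k$ of size $q^{k+1-t}$ is a $t$-star.*

Next we describe the analogue of the Hilton–Milner family [HM]. Let $T$ be a $t$-set, let $\Omega$ be the set of columns not meeting $T$, and let $g\in P_k$ satisfy $|g\cap T|=t-1$. Put
$$\mathcal H(T,g)=\{f\in S(T):f(x)=g(x)\text{ for some }x\in\Omega\}\ \cup\ \{f\in P_k:|f\cap T|=t-1,\ f|_\Omega=g|_\Omega\}.$$
This family is $t$-intersecting. Let $r=k+1-t$. The two parts have sizes
$$h_1=\sum_{j=1}^{r}(-1)^{j-1}\binom{q-t}{j}q^{r-j},\qquad h_2=\begin{cases}1&k\le q-3,\\ t&k=q-2,\\ t(q-1)&k=q-1.\end{cases}$$
The first formula is inclusion–exclusion, since $f-g$ has at most $r$ roots in $\Omega$. For the second, note that two members of the second part differ in at most two columns, and that $P_{q-2}$ consists of the functions whose values sum to zero.

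**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $1\le t<k<q$ and $q\ge Ct$. If $\mathcal F\subseteq P_k$ is $t$-intersecting and lies in no $t$-star, then $|\mathcal F|\le h_1+h_2$. Equality holds exactly for the families $\mathcal H(T,g)$.*

For $t=1$ this establishes the Hilton–Milner property for all $2\le k\le q-2$ once $q\ge C$. The exact threshold is $(q^2+q)/2$ for $k=2$, and it is asymptotic to $(1-1/e)q^k$ as $k\to\infty$.

Theorem 2 rests on a structure theorem for families of arbitrary size, analogous to the Dinur–Friedgut theorem for sets [DF].

**Theorem 3.** *There is an absolute constant $C$ such that, for all $t\ge1$ and $t+2\le k<q$, every $t$-intersecting family in $P_k$ has all but $Ctq^{k-t}$ of its members in one $t$-star.*

This fails for $(t,k)=(1,2)$. Proposition 5.1 identifies the only obstructions of size comparable to $q^2$ in that case.

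Theorems 2 and 3 are optimal up to the value of $C$. Let $k\ge t+2$, let $U$ be a $(t+2)$-set, and consider the Frankl-type family $\{f:|f\cap U|\ge t+1\}$. Every $t$-star misses at least $t(q-2)q^{k-t-1}$ of its members. Its size is at least $(t+1)q^{k-t}$, which exceeds $h_1+h_2$ when $q\le2t$.

Finally, let $\mathcal P_{n,d}$ be the space of polynomials of degree at most $d$ in $n$ variables over $\mathbb F_q$. Let $N=\binom{n+d}{d}$ be its dimension, and let $\mathcal N$ be the set of its members with no zero in $\mathbb F_q^n$.

**Theorem 4.** *Let $n,d\ge2$ and $q\ge q_0(d)$, and suppose that $q$ is odd or $d>n$. Let $\mathcal F\subseteq\mathcal P_{n,d}$ be intersecting.*

*(a) If $\mathcal F$ lies in no star, then $|\mathcal F|\le q^{N-1}-|\mathcal N|/(q-1)+1$. Equality holds exactly for the families $\{g\}\cup\{f\in S:f\cap g\ne\emptyset\}$, where $S$ is a star and $g\notin S$.*

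*(b) If $d\ge3$, all but $O_d(q^{N-3/2})$ members of $\mathcal F$ lie in one star.*

The constants do not depend on $n$. By [ACY], the condition that $q$ is odd or $d>n$ is necessary.

Theorem 1 is proved by a product argument in the spirit of Segre's lemma of tangents [Se]. Section 3 follows the outline of [A3]: find a popular point, then show that it carries almost the whole family. The passage to general $t$ uses a variance inequality on cosets of $P_{t+2}$. Section 8 builds on the use of norm forms in [ACY].

## 2. Notation and the proof of Theorem 1

Implied constants are absolute unless stated otherwise. We fix a nontrivial additive character $\psi$ of $\mathbb F_q$, and write $\mathrm{ev}_x$ for evaluation at $x$.

Write $Z=Z(f,g)=|f\cap g|$. For a nonempty family $X$, let $w_X(p)$ be the proportion of its members containing the point $p$. For independent uniform $f\in X$ and $g\in Y$,
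$$\mathbb E_{X\times Y}Z=\sum_pw_X(p)w_Y(p)=\langle w_X,w_Y\rangle .$$

Distinct members of a $t$-intersecting family $\mathcal F\subseteq P_k$ cannot differ by an element of $P_{t-1}$. Hence
$$|\mathcal F|\le q^{k+1-t}.\tag{1}$$

Let $\Pi_T=\prod(x-a)$, with $a$ running over the columns of $T$. Suppose that $A=f_0+\Pi_TP_m$ and $A'=g_0+\Pi_{T'}P_m$, where $T\subseteq f_0$ and $T'\subseteq g_0$. If $j$ columns meet both $T$ and $T'$, then
$$\mathbb E_{A\times A'}Z=|T\cap T'|+1-j/q.\tag{2}$$

**Links.** Let $\mathcal F$ be $t$-intersecting, let $T$ be an $s$-set with $s<t$, and fix $f_0\in S(T)$. The *link* of $T$ is
$$\{(f-f_0)/\Pi_T:f\in\mathcal F\cap S(T)\}\subseteq P_{k-s}.$$
Any two of its members agree in at least $t-s$ columns not meeting $T$. A point in such a column corresponds to an $(s+1)$-set containing $T$. For the other columns we have:

**(L)** A point in a column $a$ of $T$ lies on at most $q^{k-t}$ members of the link.

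Indeed, translating and dividing once more by $x-a$ gives a $(t-s)$-intersecting family in $P_{k-s-1}$, and (1) applies.

A *flag* of $f$ is a triple $(a,f(a),f'(a))$. The *leading coefficient* of a member of $P_k$ means its coefficient of $x^k$, which may be zero.

**Lemma 2.1.** *Let $\mathcal F\subseteq P_{t+1}$ be $t$-intersecting. For distinct $f,g\in\mathcal F$, the polynomial $f-g$ splits over $\mathbb F_q$ and has no triple root. The numbers of common points, common flags and common leading coefficients of $f$ and $g$ sum to $t+1$. At most $q$ members share a given flag or a given leading coefficient.*

*Proof.* The difference has degree $t$ and $t$ simple roots, or degree $t+1$ and $t+1$ simple roots, or degree $t+1$ and $t$ distinct roots of which one is double. This gives the first two claims. In particular, members sharing a flag have distinct leading coefficients. The last claim follows from (1) for $P_t$. ∎

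**Proof of Theorem 1.** First let $k=t+1$, so that $|\mathcal F|=q^2$. Subtracting a member, we may assume $0\in\mathcal F$. By Lemma 2.1,
$$R(x):=\prod_{f\in\mathcal F\setminus\{0\}}f(x)=c\prod_{s\in\mathbb F_q}(x-s)^{e_s},\qquad c\in\mathbb F_q^* .$$
The coefficients of $x^t$ and $x^{t+1}$ give a bijection $\mathcal F\to\mathbb F_q^2$. Therefore
$$E:=\sum_se_s=t(q-1)+(t+1)(q^2-q)=t(q^2-1)+q(q-1).$$

Let $\alpha\in\mathbb F_{q^2}\setminus\mathbb F_q$. Since nonzero differences split over $\mathbb F_q$, the map $f\mapsto f(\alpha)$ is injective, and so it is a bijection $\mathcal F\to\mathbb F_{q^2}$. Hence $R(\alpha)=-1$.

The product $\prod_{\lambda\in\mathbb F_q^*}(\lambda\alpha-s)$ equals $-\alpha^{q-1}$ for $s=0$ and $-(\alpha^{q-1}-1)$ for $s\ne0$. Thus
$$1=\prod_{\lambda\in\mathbb F_q^*}R(\lambda\alpha)=(-1)^E\,\alpha^{qe_0-E}\,(\alpha^q-\alpha)^{E-e_0}.$$
Comparing this identity at $\alpha$ and at $\alpha+1$ gives $(1+1/\alpha)^{qe_0-E}=1$. Choose $\alpha$ so that $1+1/\alpha$ generates $\mathbb F_{q^2}^*$. Then $qe_0\equiv E\pmod{q^2-1}$, that is, $e_0\equiv q-1$. Translating $x$ gives the same congruence for every $e_s$. So
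$$e_s=q-1+(q^2-1)\varepsilon_s,\qquad \varepsilon_s\in\mathbb Z_{\ge0},\qquad\sum_s\varepsilon_s=t.$$

By Lemma 2.1, at most $q-1$ nonzero members have a double root at $s$. Hence $e_s\le(q^2-1)+(q-1)$, with equality only if every member vanishes at $s$. Thus $\varepsilon_s=1$ for exactly $t$ values of $s$, and all members vanish at these values. So $\mathcal F$ is a $t$-star.

Now let $k\ge t+2$ and use induction on $k$. By (1), exactly $q^{k-t}$ members have any given leading coefficient $a$. By induction, they are all the polynomials with leading coefficient $a$ that contain some $t$-set $T_a$. Suppose $T_a\ne T_b$. Since the expectation in (2) is at least $t$, we get $|T_a\cap T_b|=t-1$ and $j=0$. So $t=1$, and the two points lie in different columns $s,s'$. As $(x-s)P_{k-2}+(x-s')P_{k-2}=P_{k-1}$, every polynomial with leading coefficient $a-b$ is a difference of two members. An irreducible one gives a contradiction. Hence all the $T_a$ coincide. ∎

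## 3. Intersecting families in degree at least three

**Lemma 3.1.** *Let $A$ be an affine space of polynomials, in any number of variables. Let $\Omega$ be a set of inputs at which the values of a uniform $g\in A$ are uniform and pairwise independent. Let $X\subseteq A$ have density $\alpha>0$, and put*
$$\sigma=\sum_{x\in\Omega,\ y\in\mathbb F_q}\bigl(w_X(x,y)-1/q\bigr)^2 .$$

*(a) $\sigma\le1/(q\alpha)$.*

*(b) If the values are 4-wise independent, then $\max_pw_X(p)\ge\sigma-\sqrt{2/(\alpha q^2)}$.*

*Proof.* Assume $\sigma>0$. Put $u_x(g)=w_X(x,g(x))-1/q$ and $u=\sum_{x\in\Omega}u_x$. Then $\mathbb E_Au_x=0$, $\mathbb E_Au^2=\sigma/q$ and $\mathbb E_Xu=\sigma$. Hence $\alpha\sigma^2\le\sigma/q$, which is (a).

For (b), put $U=u^2-\sum_xu_x^2=\sum_{x\ne x'}u_xu_{x'}$. Independence gives $\mathbb E_AU^2\le2\sigma^2/q^2$. Therefore
$$\sigma^2-\sigma\max_pw_X(p)\le\mathbb E_XU\le\sigma\sqrt{2/(\alpha q^2)}.\qquad∎$$

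**Lemma 3.2.** *Let $A,A'$ be as in (2), with $m\ge1$ and $|T|=|T'|=t$. If $X\subseteq A$ and $Y\subseteq A'$ have density at least $K/q$, then*
$$\mathbb E_{X\times Y}Z\le|T\cap T'|+1+2\sqrt{t/K}+1/K.$$

*Proof.* Write $w_X=w_A+\delta$ and $w_Y=w_{A'}+\delta'$. By Lemma 3.1(a), $\|\delta\|^2$ and $\|\delta'\|^2$ are at most $1/K$. Since $\delta$ sums to zero on each column,
$$\langle\delta,w_{A'}\rangle=\sum_{p\in T'}\delta(p)\le\sqrt{t/K}.$$
The same bound holds for $\langle w_A,\delta'\rangle$. Now expand $\langle w_X,w_Y\rangle$ and use (2). ∎

**Lemma 3.3.** *There is an absolute constant $K\ge32$ with the following property. Let $k\ge3$, and let $X,Y$ be subfamilies of an intersecting family in $P_k$, each of size at least $Kq^{k-1}$. Then $\mathbb E_{X\times Y}Z\ge3/2$.*

*Proof.* By (1), $q\ge K$. Put
$$\xi_x=1_{f(x)=g(x)}-\frac1q=\frac1q\sum_{a\ne0}\psi\bigl(a(f-g)(x)\bigr),\qquad\rho_j=\mathbb E_{X\times Y}\sum_{x_1,\dots,x_j\text{ distinct}}\xi_{x_1}\cdots\xi_{x_j}.$$
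Thus $\rho_1=\mathbb EZ-1\ge0$.

For a linear functional $\Lambda$ on $P_k$, put $\hat X(\Lambda)=\mathbb E_{f\in X}\psi(\Lambda f)$. Let $r_j(\Lambda)$ count the ordered representations $\Lambda=\sum_{i\le j}a_i\mathrm{ev}_{x_i}$ with distinct $x_i$ and nonzero $a_i$. Then
$$\rho_j=q^{-j}\sum_\Lambda r_j(\Lambda)\hat X(\Lambda)\overline{\hat Y(\Lambda)},\qquad\sum_\Lambda|\hat X(\Lambda)|^2=\frac{q^{k+1}}{|X|}\le\frac{q^2}K,$$
and the same bound holds for $Y$.

Any four evaluations are linearly independent, so $r_2\le2$ and $|\rho_2|\le2/K$. If $k\ge4$, any five are independent, so different unordered three-term representations have disjoint supports. Then $r_3\le2q$ and $|\rho_3|\le2/K$.

Suppose that $\rho_1<1/2$. Expanding $1_{f(x)=g(x)}=\xi_x+1/q$ gives
$$\mathbb E\,Z(Z-1)\cdots(Z-j+1)=1+j\rho_1+O(1/K)$$
for $j\le2$, and also for $j=3$ if $k\ge4$. If $k\ge4$, then $Z\ge1$ yields
$$0\le\mathbb E(Z-1)(Z-2)(Z-3)=3\rho_1-2+O(1/K).$$
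If $k=3$, then $1\le Z\le3$ unless $f=g$, so
$$1-\rho_1+O(1/K)=\mathbb E(Z-1)(Z-3)\le q^2/|X|\le1/K.$$
Both are impossible for large $K$. ∎

**Proof of Theorem 3 for $t=1$.** Take $K$ from Lemma 3.3. Any subfamily $\mathcal G$ of size at least $Kq^{k-1}$ has $\sigma=\mathbb E_{\mathcal G\times\mathcal G}Z-1\ge1/2$. By Lemma 3.1(b) with $A=P_k$, some point lies on at least a quarter of its members.

We may assume $|\mathcal F|\ge4Kq^{k-1}$. Then some star meets $\mathcal F$ in a set $X$ of size at least $Kq^{k-1}$. If $|\mathcal F\setminus X|\ge4Kq^{k-1}$, a different star meets $\mathcal F\setminus X$ in a set $Y$ of size at least $Kq^{k-1}$. Lemma 3.2 then gives $\mathbb E_{X\times Y}Z\le1+2/\sqrt K+1/K<3/2$, contradicting Lemma 3.3. ∎

## 4. Proof of Theorem 3

**Lemma 4.1.** *Let $f,g$ be independent, identically distributed random subsets of a finite set, and let $w(p)=\Pr(p\in f)$. Then*
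$$\operatorname{Var}|f\cap g|\ge\sum_pw(p)^2(1-w(p))^2.$$

*Proof.* Write $1_f=w+a_f$. Then
$$|f\cap g|-\|w\|^2=\langle a_f,w\rangle+\langle a_g,w\rangle+\langle a_f,a_g\rangle.$$
The three terms are uncorrelated and have mean zero. The last has variance $\sum_{p,p'}(\mathbb E\,a_f(p)a_f(p'))^2$. Keep only the terms with $p=p'$. ∎

**Proposition 4.2.** *There are absolute constants $c,C>0$ such that every $t$-intersecting $\mathcal F\subseteq P_{t+2}$ with $|\mathcal F|\ge Ctq^2$ has at least $c|\mathcal F|$ members in one $t$-star.*

*Proof.* Every subfamily $\mathcal G$ chosen below contains an absolute positive proportion of $\mathcal F$. Taking $C$ large, we may therefore assume $|\mathcal G|\ge100q^2$. Since $t\le Z\le t+2$ for distinct members, we have
$$\mathbb E_{\mathcal G\times\mathcal G}(Z-t-1)^2\le1.01,\qquad t\le\langle1_f,w_{\mathcal G}\rangle\le t+3\quad(f\in\mathcal G).\tag{3}$$
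In particular $t\le\|w_{\mathcal G}\|^2\le t+3$.

*Step 1: make every point rare or nearly universal.* Put $\eta=10^{-4}$ and start with $\mathcal G=\mathcal F$. If some $\theta=w_{\mathcal G}(p)$ lies in $[\eta,1-\eta]$, split $\mathcal G$ into the set $X$ of members containing $p$ and the rest, $Y$. Then
$$\theta\|w_X\|^2+(1-\theta)\|w_Y\|^2=\|w_{\mathcal G}\|^2+\theta(1-\theta)\|w_X-w_Y\|^2\ge\|w_{\mathcal G}\|^2+\eta/2.$$
Replace $\mathcal G$ by the part with larger norm. By (3), the process stops within $6/\eta$ steps.

For the final $\mathcal G$, put $H=\{p:w_{\mathcal G}(p)>1-\eta\}$, so that $|H|\le2(t+3)$. Put $f^*=f\triangle H$. The proportion $\delta_p$ of members with $p\in f^*$ is less than $\eta$ for every $p$. Lemma 4.1 and (3) give $\sum_p\delta_p^2\le2$.

*Step 2: fix $|f\cap H|$.* We have
$$\langle1_f,w_{\mathcal G}\rangle=|f\cap H|-\sum_{p\in H}\delta_p+\sum_{p\in f^*}\delta_p.$$
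The last sum has mean $\sum_p\delta_p^2\le2$, so it is at most $4$ for at least half of $\mathcal G$. By (3), $|f\cap H|$ takes at most eight values on that half. Choose $\mathcal G'\subseteq\mathcal G$ with $|\mathcal G'|\ge|\mathcal G|/16$ on which $|f\cap H|=t+i$ is constant.

*Step 3: $|H|\le t+2i$.* Put $s=|H|-t-2i$. For $f,g\in\mathcal G'$,
$$Z^*:=|f^*\cap g^*|=Z-t+s.$$
Let $\mu=\mathbb EZ^*\ge s$. Each point lies in at most a proportion $16\eta$ of the sets $f^*$, so Lemma 4.1 gives $\operatorname{Var}Z^*\ge0.99\mu$. By (3),
$$0.99\mu+(\mu-s-1)^2\le1.01.$$
This is impossible if $\mu\ge s\ge1$. Hence $t+i\le|H|\le t+2i$, and in particular $i\ge0$.

*Step 4: $i=0$.* If $i=1$, then $|\mathcal G'|\le(t+2)q^2$. If $i=2$, then $|\mathcal G'|\le\binom{t+4}2q$. If $i\ge3$, then $f$ is determined by $H\setminus f$. These sets have equal size, and two of them share at most $Z^*\le2$ points, so $|\mathcal G'|\le|H|^3$.

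Since $t<q$, all three bounds are $O(tq^2)$, which is too small when $C$ is large. So $i=0$, $|H|=t$ and $\mathcal G'\subseteq S(H)$. ∎

**Proof of Theorem 3 for $t\ge2$.** Applying the case $t=1$ to a link and using (L), we obtain:

**(∗)** For each $(t-1)$-set $T_0$, some $t$-star contains all but $O(q^{k-t})$ members of $\mathcal F\cap S(T_0)$.

Partition $P_k$ into $q^{k-t-2}$ cosets of $P_{t+2}$. In each coset, use Proposition 4.2 repeatedly to remove subfamilies of size at least $100tq^2$, each lying in a $t$-star, until $O(tq^2)$ members remain. Let $\mathcal T$ be the collection of $t$-sets that occur. Their stars cover all but $O(tq^{k-t})$ members of $\mathcal F$.

For $T,T'\in\mathcal T$, Lemma 3.2 with $m=2$ and $K=100t$ gives $t\le|T\cap T'|+1.21$. So $|T\cap T'|\ge t-1$. Sets of size $t$ with this property either share $t-1$ points or lie in a common set of size $t+1$. In the first case, (∗) finishes the proof.

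In the second case, $\mathcal T=\{T_1,\dots,T_m\}$ with $m\le t+1$. Put $\mathcal F_j=\mathcal F\cap S(T_j)$, and let $\mathcal F_1$ be the largest. For $j>1$, apply (∗) to $T_1\cap T_j$. It gives a $t$-star containing all but $O(q^{k-t})$ members of $\mathcal F_1\cup\mathcal F_j$. Distinct $t$-stars share at most $q^{k-t}$ members, so the smaller family $\mathcal F_j$ has size $O(q^{k-t})$. Summing over $j>1$ completes the proof. ∎

## 5. Quadratics

For $z\in P_2$, $c\in\mathbb F_q^*$ and $s\in\mathbb F_q$, call the following sets *exceptional*:
$$\{z+c\ell^2:\ell\in P_1\}\quad(q\text{ odd}),\qquad\{z+c(\ell^2+(x+s)\ell):\ell\in P_1\}\quad(q\text{ even}).$$
They have $\lceil q^2/2\rceil$ members and are intersecting after the removal of $O(q)$ members. Each point lies on only $O(q)$ members.

**Proposition 5.1.** *Fix $\varepsilon>0$ and let $q$ be large. If $\mathcal F\subseteq P_2$ is intersecting and $M=|\mathcal F|\ge\varepsilon q^2$, then all but $O_\varepsilon(1)$ members lie in one star or one exceptional set.*

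*Proof.* Constants in this proof may depend on $\varepsilon$. We first find a star or exceptional set $\mathcal K$ containing $\gg q^2$ members.

**Step 1 for odd $q$.** Let $\chi$ be the quadratic character and $\Delta$ the discriminant. In this step we add a column $\infty$, where $f(\infty)$ is the leading coefficient, and we interpret $(x-\infty)^2$ as $1$. Distinct $f,g$ then agree in $1+\chi(\Delta(f-g))$ columns. The values of a uniform quadratic in any three columns are independent.

For any $X\subseteq P_2$ with $|X|\gg q^2$, put $v=w_X-1/q$ and
$$u_X(g):=\mathbb E_{f\in X}\chi(\Delta(f-g))=\sum_xv(x,g(x))+O(1/q).$$
We have $\sum_pv(p)^2\le2$. Independence gives
$$\sum_{g\in P_2}u_X(g)^2=O(q^2),\qquad\sum_{g\in P_2}u_X(g)^3=q^2\sum_pv(p)^3+O(q)\le2q^2\max_pw_X(p)+O(q).\tag{4}$$

The cone $\Delta=0$ has $q^2$ points and is a union of $q+1$ lines, no three coplanar. Its nontrivial character sums therefore lie in $\{0,\pm q\}$. So at most $M^2/q+qM\le2qM$ ordered pairs from $\mathcal F$ have $\Delta(f-g)=0$. All other pairs have $\chi(\Delta(f-g))=1$. Thus $u_{\mathcal F}$ has mean $1-o(1)$ on $\mathcal F$, and
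$$\mathbb E_{f_0\in\mathcal F}\sum_gu_{\mathcal F}(g)^3\chi(\Delta(g-f_0))=\sum_gu_{\mathcal F}(g)^4\ge(1-o(1))M.$$
The inner sum is always $O(q^2)$. Hence it is at least $(1-o(1))M$ for some $f_0$ that has $\Delta(f-f_0)=0$ for at most $q^{3/2}$ members $f$. Translate so that $f_0=0$, and put $X=\{f\in\mathcal F:\Delta(f)\ne0\}$. Then $u_X=u_{\mathcal F}+O(q^{-1/2})$ pointwise, so by the first estimate in (4),
$$\sum_gu_X(g)^3\chi(\Delta(g))\ge(1-o(1))M.\tag{5}$$

Now apply the inversion $g^*=g/\Delta(g)$. It is an involution of $\{\Delta\ne0\}$ and satisfies
$$\Delta(f^*-g^*)=\frac{\Delta(f-g)}{\Delta(f)\Delta(g)}.$$
Since $\chi(\Delta(f))=1$ on $X$, we get $u_{X^*}(g^*)=\chi(\Delta(g))u_X(g)$. So the left side of (5) is the sum of $u_{X^*}^3$ off the cone.

On the cone, $u_{X^*}(c(x-s)^2)=\mathbb E_{f\in X}\chi(1+4cf(s))$. Since $\sum_c\chi((1+cy)(1+cy'))\le q1_{y=y'}+1$, we obtain
$$\sum_{\Delta(g)=0}u_{X^*}(g)^2\le q\|w_X\|^2+q+1=O(q).$$
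Thus $\sum_gu_{X^*}(g)^3\ge(1-o(1))M$. By (4), some point $(s,y)$ lies on $\gg q^2$ members of $X^*$. In other words, $f(s)=y\Delta(f)$ for $\gg q^2$ members of $\mathcal F$.

If $y=0$, these members lie in a star, because $s=\infty$ is excluded by Lemma 2.1. If $y\ne0$, put $z=-(x-s)^2/(4y)$. Then $\Delta(f-z)=\Delta(f)-f(s)/y=0$, so they lie in the union of two exceptional sets.

**Step 1 for even $q$.** Let $\operatorname{Tr}$ be the absolute trace. For $b\ne0$, the polynomial $ax^2+bx+c$ has a root exactly when $\operatorname{Tr}(ac/b^2)=0$.

Put $\mathcal F_b=\{(a,c):ax^2+bx+c\in\mathcal F\}$. Its elements have distinct first coordinates, so $|\mathcal F_b|\le q$. Hence $B=\{b:|\mathcal F_b|\ge\varepsilon q/2\}$ has size at least $\varepsilon q/2$. We may assume $0\in B$.

Let $V_b$ be the additive group generated by the differences within $\mathcal F_b$, and put $[(a,c),(a',c')]=ac'+a'c$. Adding the four trace conditions between two elements of $\mathcal F_b$ and two of $\mathcal F_{b'}$ gives
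$$\operatorname{Tr}\bigl([v,v']/(b+b')^2\bigr)=0\qquad(v\in V_b,\ v'\in V_{b'},\ b\ne b').$$

Let $W$ be the annihilator of $V_0$ under $\operatorname{Tr}[\cdot,\cdot]$, so that $|W|\le2q/\varepsilon$. For $b\in B\setminus\{0\}$, the group $W_b=b^{-2}V_b$ is a subgroup of $W$ of index at most $I=4/\varepsilon^2$. For distinct such $b,b'$, the form $\operatorname{Tr}(\gamma[\cdot,\cdot])$ with $\gamma=(1/b+1/b')^{-2}$ vanishes on $W_b\times W_{b'}$.

For any $\gamma$, the average of $(-1)^{\operatorname{Tr}(\gamma[v,v'])}$ over $v,v'\in W$ is the proportion of $v$ in the radical of this form on $W$. It is therefore nonnegative, and it is at least $I^{-2}$ for each of the $\gg q$ values of $\gamma$ just described. Averaging over $\gamma\in\mathbb F_q$ gives $\Pr_{v,v'\in W}([v,v']=0)\gg1$.

So some one-dimensional $\mathbb F_q$-subspace $L$ meets $W$ in a subgroup of bounded index. Consequently each $\mathcal F_b$ with $b\in B\setminus\{0\}$ has $\gg q$ elements in a coset of $L$. Their first coordinates are distinct, so $L$ corresponds to the multiples of some $(x+s)^2$. Translating $x$, which preserves $b$, we may take $s=0$.

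For each $b\in B\setminus\{0\}$ we now have $ax^2+bx+c_b\in\mathcal F$ for all $a$ in a set $A_b$ of size $\gg q$. Fix one such member $z=a_1x^2+b_1x+c_{b_1}$. For $b\ne b_1$ put $\kappa_b=(c_b+c_{b_1})/(b+b_1)^2$. Then
$$\operatorname{Tr}(\kappa_b(a+a'))=0\qquad(a\in A_b,\ a'\in A_{b_1}).$$
Thus $\kappa_b$ annihilates all differences within $A_{b_1}$, and so it takes $O(1)$ values. For the most frequent value $\kappa$, there are $\gg q^2$ members of the form $z+ax^2+bx+\kappa b^2$ with $\operatorname{Tr}(\kappa a)=0$.

If $\kappa=0$, these lie in a star. Otherwise write $\kappa a=\lambda^2+\lambda$ and $\ell=\lambda x+\kappa b$. The member then equals $z+\kappa^{-1}(\ell^2+x\ell)$, as required.

**Step 2: few members lie outside $\mathcal K$.** Normalize so that $\mathcal K$ consists of the polynomials $f=x\ell$, or $f=\ell^2$, or $f=\ell^2+x\ell$, where $\ell=\lambda x+\mu$. Fix $g=ax^2+bx+c\ne0$. In the three cases, $\Delta(f-g)$ equals
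$$(\mu-b)^2+4(\lambda-a)c,\qquad\Delta(g)+4(a\mu^2-b\lambda\mu+c\lambda^2),\qquad(\mu+b)^2.$$
This is a nonzero polynomial in $(\lambda,\mu)$, and so is the leading coefficient of $f-g$. Hence $Z(f,g)\in\{0,2\}$ for all but $O(q)$ members $f\in\mathcal K$. If $g\in\mathcal K$, then $f-g$ factors, so $Z=2$ for all but $O(q)$ of them.

If $g\notin\mathcal K$, the mean of $Z(f,g)$ over $\ell$ is, in the three cases,
$$1-\frac1q,\qquad1+\frac1q\sum_x\chi(g(x)),\qquad1+\frac1q\sum_{x\ne0}(-1)^{\operatorname{Tr}(a+(b+\sqrt c)/x)}.$$
Each is at most $1+1/q$.

Put $X=\mathcal F\cap\mathcal K$ and $Y=\mathcal F\setminus\mathcal K$, and assume $Y\ne\emptyset$. All inner products among $w_X$ and $w_{\mathcal K}$ are $2+O(1/q)$, so $\|w_X-w_{\mathcal K}\|^2=O(1/q)$. On the other hand, $\langle w_Y,w_X\rangle\ge2-O(1/q)$ and $\langle w_Y,w_{\mathcal K}\rangle\le1+O(1/q)$. By Cauchy–Schwarz, $q\ll\|w_Y\|^2\le2+q/|Y|$. Hence $|Y|=O(1)$. ∎

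## 6. Degree $t+1$

In this section and the next, $q/t$ is sufficiently large, and $o(1)$ tends to zero as $q/t\to\infty$, uniformly in all parameters.

**Proposition 6.1.** *If $\mathcal F\subseteq P_{t+1}$ is $t$-intersecting and $|\mathcal F|>h_1=(q^2+q-t^2-t)/2$, then some $t$-star contains all but $O(tq)$ members.*

*Proof.* For $t=1$ this follows from Proposition 5.1, since exceptional sets are too small. Let $t\ge2$.

*Step 1: each point is rare or nearly universal.* We use Deza's argument for equidistant families [D]. Enlarge each graph by adjoining its $q$ flags and its leading coefficient. By Lemma 2.1, the resulting sets have size $2q+1$ and pairwise intersections $t+1$.

Suppose that a point splits $\mathcal F$ into nonempty parts $X$ and $Y$, according to whether a member contains it. For the enlarged sets,
$$1\le\|w_X-w_Y\|^2=(2q-t)\bigl(1/|X|+1/|Y|\bigr).$$
So $\min(|X|,|Y|)\le4q$.

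Let $H$ be the set of points missed by at most $4q$ members. Only $q$ polynomials contain a given $(t+1)$-set, so $|H|\le t$. The family $\mathcal G=\mathcal F\cap S(H)$ omits at most $4tq$ members, so $|\mathcal G|\ge0.49q^2$.

*Step 2: $|H|\ge t-1$.* Suppose that $s=t-|H|\ge2$, and put $\pi=\Pr_{\mathcal G\times\mathcal G}(Z>t)$. Lemma 4.1, applied to the sets $f\setminus H$, gives
$$(1-O(1/q))(s+\pi)\le\operatorname{Var}Z\le\pi(1-\pi)+q^2/|\mathcal G|.$$
Hence $s=2$ and $\pi\le0.21$. The link $\mathcal C$ of $H$ therefore lies in $P_3$. By Step 1 and (L), each point lies on at most $4q$ members of $\mathcal C$.

Call two distinct members of $\mathcal C$ *tangent* if their difference has a double root. Triple roots do not occur. Each member of $\mathcal G$ shares its leading coefficient, or a flag at a point of $H$, with at most $tq$ others. By Lemma 2.1, at least $3/4$ of the ordered pairs from $\mathcal C$ are tangent.

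After translating, we may assume that $0\in\mathcal C$ and that the set $\Phi$ of members tangent to $0$ has size at least $\frac34|\mathcal C|$. Write $\Phi=\bigcup_a\Phi_a$, where $\Phi_a$ consists of the multiples of $(x-a)^2$ in $\Phi$. Then $|\Phi_a|\le q$. We show that $\Phi$ contains $o(q^4)$ tangent pairs. The proportion of tangent pairs in $\mathcal C$ is then at most $7/16+o(1)$, a contradiction.

Let $q$ be even. Suppose that $(x+a)^2\ell_1$ and $(x+b)^2\ell_2$ are tangent at $\xi$, where $a\ne b$. The linear polynomial $(\xi+a)^2\ell_1+(\xi+b)^2\ell_2$ and its derivative vanish at $\xi$, so $\ell_1$ and $\ell_2$ are proportional. The second cubic therefore vanishes at the root of $\ell_1$, or has leading coefficient zero if $\ell_1$ is constant. Including the pairs within each $\Phi_a$, this leaves $O(q^3)$ pairs.

Let $q$ be odd. Fix $a$, say $a=0$. Let $g\in\mathcal C$ have $g(0)\ne0$ and be tangent to some member of $\Phi_0$. Put $\varphi=g/x^2$. There are no triple roots, so $\varphi''\ne0$. If $g$ is tangent to $x^2(mx+b)$, then $(m,b)$ lies on the irreducible curve $\Gamma_g$ parametrized by $(\varphi',\varphi-x\varphi')$. Both coordinates are polynomials of degree at most $3$ in $1/x$, so $\deg\Gamma_g\le3$.

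The curve $\Gamma_g$ determines $g$, since along it $dm\ne0$, $x=-db/dm$ and $\varphi=mx+b$. By Bézout's theorem, two such $g$ are tangent to at most nine common members of $\Phi_0$. By Cauchy–Schwarz, there are at most $q+3\sqrt q\,|\mathcal C|$ tangent pairs between $\Phi_0$ and such $g$. The members with $g(0)=0$ add at most $4q^2$ pairs. Summing over $a$ gives $O(q^{7/2})$ pairs, which completes Step 2.

*Step 3: conclusion.* Take a $(t-1)$-set $T_0\subseteq H$ and one of its columns $a$. The link of $T_0$ has at least $0.49q^2$ members in $P_2$, and any two agree in a column other than $a$. So both maps
$$f\mapsto(f(a),\text{leading coefficient of }f),\qquad f\mapsto(f(a),f'(a))$$
are injective on the link.

On an exceptional set, the first map takes at most $(q+1)^2/4$ values, unless $q$ is even and the set has parameter $s=a$. In that case the second map takes only $q$ values. So Proposition 5.1 places all but $O(1)$ members of the link in a star. By (L), its centre is not in a column of $T_0$, and it gives the required $t$-star. ∎

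## 7. Proof of Theorem 2

Put $\beta=h_1/q^r$. The alternating sum gives $\beta=\frac12+o(1)$ for $r=2$, and $\frac58-o(1)\le\beta\le\frac23+o(1)$ for $r\ge3$. In particular $h_1>q^{r-1}$, so $\mathcal H(T,g)$ lies in no $t$-star.

Let $\mathcal F$ lie in no $t$-star, with $|\mathcal F|>h_1$. It suffices to show that $\mathcal F$ is contained in some $\mathcal H(T,g)$. By Theorem 3 or Proposition 6.1, there is a $t$-set $T$ such that
$$X=\mathcal F\cap S(T),\qquad Y=\mathcal F\setminus S(T),\qquad1\le|Y|\le C_1tq^{r-1},$$
with $C_1$ absolute. Thus $|X|\ge(\beta-o(1))q^r$.

Let $f$ be uniform in $S(T)$. Its values on $\Omega$ are uniform and $r$-wise independent. For $g\in Y$, let $Z_g$ count the agreements of $f$ and $g$ on $\Omega$. Then $\mathbb EZ_g=1-t/q$ and $\mathbb E(Z_g-1)^2\le1$.

**Step 1: every $g\in Y$ has $|g\cap T|=t-1$.** Otherwise $Z_g\ge2$ on $X$, so $|X|\le q^r/2$. This is too small if $r\ge3$. If $r=2$, at most $(t+2)q$ members of $S(T)$ share a flag or the leading coefficient with $g$. By Lemma 2.1, the other members of $X$ have $Z_g\ge3$. Then $|X|\le q^2/3+(t+2)q$, which is again too small.

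It follows that $\Pr(Z_g\ge1)=\beta$ for every $g\in Y$.

**Step 2: if $g,g'\in Y$ differ in $D\ge1$ columns of $\Omega$, then**
$$p:=\Pr(Z_g\ge1,\ Z_{g'}=0)\ge\frac D{100q}.$$

Suppose first that $r\ge8$. For each of these $D$ columns $x$, consider the event that $f(x)=g(x)$ and that $f$ meets neither $g$ nor $g'$ elsewhere on $\Omega$. These events are disjoint. Given $f(x)$, the remaining values are 7-wise independent, and each hits $g\cup g'$ with probability at most $2/q$. By the Bonferroni inequalities, each event has probability at least
$$\frac1q\left((1-2/q)^q-\frac{2^8}{8!}\right)\ge\frac1{10q}.$$

Now suppose that $r\le7$. Then $g$ and $g'$ agree in at most $k\le t+6$ columns, so pairwise independence gives $\mathbb E(Z_g-1)(Z_{g'}-1)=o(1)$. Note that $p$ is symmetric in $g$ and $g'$. The product equals $1$ when both counts vanish, which has probability $1-\beta-p$. It is nonnegative when both counts are positive. By Cauchy–Schwarz, the two remaining events contribute at least $-2\sqrt p$. Hence
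$$p+2\sqrt p\ge1-\beta-o(1)\ge\tfrac13-o(1),$$
and so $p\ge1/100$.

**Step 3: all members of $Y$ agree on $\Omega$.** For a pair as in Step 2 we have $|X|\le h_1-pq^r$. Since $|\mathcal F|>h_1$,
$$Dq^{r-1}/100<|Y|\le C_1tq^{r-1}.\tag{6}$$
So any two members of $Y$ differ in $O(t)$ columns in total, and hence $|Y|\le q^{O(t)}$.

If some pair has $D\ge1$, then two distinct polynomials agree in $q-O(t)$ columns. This forces $k\ge q-O(t)$, so $r\ge q/2$. The first inequality in (6) then contradicts $|Y|\le q^{O(t)}$.

Steps 1 and 3 show that $\mathcal F\subseteq\mathcal H(T,g)$ for any $g\in Y$. ∎

## 8. Several variables

Assume the hypotheses of Theorem 4. Constants may now depend on $d$, and $o(1)$ refers to $q\to\infty$, uniformly in $n$. Evaluations at any $d+1$ distinct points are linearly independent.

We use the estimate of Cafure and Matera [CM]: an absolutely irreducible polynomial of degree $d$ in $m$ variables over $\mathbb F_q$ has $q^{m-1}+O_d(q^{m-3/2})$ zeros, with the constant independent of $m$.

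**Lemma 8.1.** *There is a random $g\in\mathcal N$ and an $\epsilon=O(q^{-1/2})$ such that $\Pr(\Lambda g=0)\ge(1-\epsilon)/q$ for every linear functional $\Lambda$ that is not a multiple of an evaluation.*

*Proof.* With probability $1/q$, take $g=1$. This deals with the case $\Lambda(1)=0$. Otherwise let $g$ be the norm from $\mathbb F_{q^d}$ of $\ell=\alpha_0+\sum\alpha_ix_i$, where the $\alpha_i$ are uniform subject to $\alpha_0$ having trace $1$ and the others having trace $0$ over $\mathbb F_q$. Every value of $\ell$ has trace $1$, so $g\in\mathcal N$.

This distribution is translation invariant, so we may assume $\Lambda(1)=1$ and $\Lambda(x_i)=0$. By [CM], it suffices to show that $F=\Lambda g$ is absolutely irreducible as a polynomial on the affine parameter space.

Over $\overline{\mathbb F}_q$, use the conjugates $\ell_j=c_j+L_j$ of $\ell$ as coordinates. Here the $c_j$ are constants with sum $1$, and the $L_j$ are linear forms with sum $0$. Then
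$$F=\Lambda(\ell_1\cdots\ell_d)=c_1\cdots c_d+(\text{terms of degree at least }2\text{ in the }L_j).$$
Setting all $L_j=0$ does not lower the degree of $F$. So each irreducible factor specializes to a multiple of $\prod_{j\in J}c_j$ and has degree $|J|\ge1$. These sets $J$ partition $\{1,\dots,d\}$. Since $F$ is symmetric, the partition is invariant under all permutations.

If $F$ is reducible, it follows that $F=\prod_j(c_j+\lambda_j)$, with each $\lambda_j$ linear in $L_1,\dots,L_d$. The linear term $\sum_j\lambda_j\prod_{i\ne j}c_i$ vanishes, and setting $c_j=0$ gives $\lambda_j=0$. Thus $F=c_1\cdots c_d$, so $\Lambda'=\Lambda-\mathrm{ev}_0$ kills $\ell_1\cdots\ell_d$ whenever $\sum\ell_j=1$. By scaling,
$$\Lambda'\bigl(\ell_1\cdots\ell_{d-1}(c-\ell_1-\dots-\ell_{d-1})\bigr)=0$$
for all $c\ne0$ and all affine-linear $\ell_1,\dots,\ell_{d-1}$.

Varying $c$ shows that $\Lambda'$ kills $\mathcal P_{n,d-1}$. Scaling $\ell_1$ then shows that it kills every $\ell_1^2\ell_2\cdots\ell_{d-1}$. The span of these products contains all monomials of degree $d$ when $q$ is odd or $d>n$. Hence $\Lambda=\mathrm{ev}_0$, a contradiction. ∎

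Give $\mathcal P_{n,d}$ the uniform probability measure. Let $\mathcal L$ be the span of the characters $f\mapsto\psi(af(x))$, including the trivial one. For real $u\in\mathcal L$,
$$\|u\|_4^4\le(q+1)\|u\|_2^4.\tag{7}$$
To see this, note that four evaluations can be dependent only if the points are collinear. So a nonzero functional is an ordered sum of two multiples of evaluations in at most $q$ ways. Now apply Parseval and Cauchy–Schwarz to $u^2$.

Let $\phi=1_{\mathcal F}$ and $\alpha=\mathbb E\phi$. No two members differ by a nonzero constant, so $\alpha\le1/q$. Write $\phi=\alpha+u+\phi^\perp$ with $\phi^\perp$ orthogonal to $\mathcal L$, where
$$u=\sum_x\phi_x,\qquad\phi_x(f)=q\alpha\bigl(w_{\mathcal F}(x,f(x))-1/q\bigr).$$
For $g$ as in Lemma 8.1 and uniform $\lambda\in\mathbb F_q$,
$$\frac\alpha q=\mathbb E\,\phi(f)\phi(f+\lambda g)=\sum_\Lambda\Pr(\Lambda g=0)\,|\hat\phi(\Lambda)|^2\ge\alpha^2+\frac{1-\epsilon}q\|\phi^\perp\|_2^2.$$
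Therefore
$$(1-\epsilon)\|\phi^\perp\|_2^2\le\alpha(1-q\alpha).\tag{8}$$

**Proof of Theorem 4(b).** With $\sigma$ as in Lemma 3.1, inequality (8) gives
$$q\alpha^2\sigma=\|u\|_2^2\ge(q-1)\alpha^2-\epsilon\alpha.$$
Since $d\ge3$, Lemma 3.1(b) applies, and
$$\alpha\bigl(1-\max_pw_{\mathcal F}(p)\bigr)\le\frac{\alpha+\epsilon+\sqrt{2\alpha}}q=O(q^{-3/2}).\qquad∎$$

**Proof of Theorem 4(a).** Put $\nu=|\mathcal N|/(q-1)$. A polynomial outside a star is disjoint from exactly $\nu$ of its members, so the stated families have the stated size. Chebyshev's inequality for the number of zeros gives $|\mathcal N|\le q^{N+1-n}$, so $\nu=O(q^{N-2})$. In particular, these families lie in no star.

Suppose that $\mathcal F$ lies in no star and $|\mathcal F|>q^{N-1}-\nu$. It suffices to find a star containing all but one member.

*Step 1: $\mathcal F$ is close to a star.* By (8), $\|\phi-u\|_2=O(1/q)$. By (7), $\|u^2+u\phi+\phi^2\|_2=O(q^{-1/2})$. Hence $\mathbb Eu^3=\alpha+O(q^{-3/2})$. By 3-wise independence,
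$$\mathbb Eu^3=\sum_x\mathbb E\phi_x^3\le\alpha\max_pw_{\mathcal F}(p).$$
So some star $S$ contains a proportion $1-o(1)$ of $\mathcal F$. We may take $S=\{f:f(0)=0\}$.

*Step 2: at most $(1+o(1))\nu$ members of $S$ are missing.* Put $Y=\mathcal F\setminus S$ and $D=S\setminus\mathcal F$. Let $\theta=1_Y-1_D$ and $\gamma=\|\theta\|_2^2=o(1/q)$. If $\theta_1$ is the projection of $\theta$ onto $\mathcal L$, then Hölder's inequality gives $\|\theta_1\|_2^2\le\gamma^{3/4}\|\theta_1\|_4$. By (7),
$$\|\theta_1\|_2^2\le\gamma\sqrt{(q+1)\gamma}=o(\gamma).$$
Since $1_S\in\mathcal L$, we have $\phi^\perp=\theta-\theta_1$. So (8) gives
$$(1-o(1))(|D|+|Y|)\le|D|-|Y|<\nu.$$
In particular $|D|\le(1+o(1))\nu$.

*Step 3: $|Y|=1$.* Suppose that $g,g'\in Y$ are distinct. Put $c=g(0)$, $c'=g'(0)$ and $h=g'-g$. Since $h$ is nonzero and has a zero, it is nonconstant.

Let $\mathcal N_c=\{v\in\mathcal N:v(0)=c\}$. Both $g-\mathcal N_c$ and $g'-\mathcal N_{c'}$ are subsets of $D$ of size $\nu$. So $\mathcal N_c+h$ and $\mathcal N_{c'}$ differ in $o(\nu)$ elements. The same holds with $h\circ A$ in place of $h$, for any $A\in\mathrm{GL}_n(\mathbb F_q)$.

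Choose $v_0\in\mathcal N_c$, matrices $A,B\in\mathrm{GL}_n(\mathbb F_q)$ and $x\in\mathbb F_q^n$ independently and uniformly. Put
$$G=v_0+h\circ A-h\circ B.$$
Then $G\in\mathcal N$ with probability $1-o(1)$. Also $G(0)=c\ne0$, so $G$ always vanishes on at most a proportion $d/q$ of the points. Hence
$$\Pr(G(x)=0)=o(1/q).\tag{9}$$

We can generate $v_0$ as $c\,v(z+\cdot)/v(z)$, with $v\in\mathcal N$ and $z\in\mathbb F_q^n$ uniform. Up to an error $O(q^{-n})$, the probability in (9) therefore equals
$$\Pr\bigl(c\,v(z')/v(z)=h(y')-h(y)\bigr),$$
where $y,y',z,z'$ are independent and uniform. We estimate this as in Sárközy [Sa].

Irreducible quadratics in $x_1$ show that $|\mathcal N|\gg q^3$, so $v$ is nonconstant with probability $1-o(1)$. Fix such a $v$. Then $v$ and $h$ take each value with probability at most $d/q$, and the probability above is
$$\frac1q\sum_{\xi\in\mathbb F_q}\mathbb E\,\psi\bigl(\xi c\,v(z')/v(z)\bigr)\,\bigl|\mathbb E\,\psi(\xi h(y))\bigr|^2.$$
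For $\xi\ne0$, the first factor has modulus at most $d/\sqrt q$, because the matrix $(\psi(ab))_{a,b}$ has operator norm $\sqrt q$. The second factors sum to at most $d$, by Parseval. So the probability is at least $(1-d^2/\sqrt q)/q$. Since $n\ge2$, this contradicts (9). ∎

## References

[A1] S. Adriaensen, *Erdős–Ko–Rado theorems for ovoidal circle geometries and polynomials over finite fields*, Linear Algebra Appl. 643 (2022); arXiv:2105.05815.

[A2] S. Adriaensen, *Stability of Erdős–Ko–Rado theorems in circle geometries*, J. Combin. Des. 30 (2022); arXiv:2201.06067.

[A3] S. Adriaensen, *Intersection problems for linear codes and polynomials over finite fields*, arXiv:2512.07547.

[ACW] A. Aguglia, B. Csajbók, Zs. Weiner, *Intersecting families of graphs of functions over a finite field*, Ars Math. Contemp. 24 (2024); arXiv:2201.08376.

[ACY] S. Asgarli, B. Csajbók, C. H. Yip, *Intersecting families and nonvanishing multivariate polynomials over finite fields*, arXiv:2608.17785.

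[AK] R. Ahlswede, L. H. Khachatrian, *The diametric theorem in Hamming spaces – optimal anticodes*, Adv. Appl. Math. 20 (1998).

[B] P. Borg, *A Hilton–Milner-type theorem and an intersection conjecture for signed sets*, Discrete Math. 313 (2013).

[CM] A. Cafure, G. Matera, *Improved explicit estimates on the number of solutions of equations over a finite field*, Finite Fields Appl. 12 (2006).

[D] M. Deza, *Une propriété extrémale des plans projectifs finis dans une classe de codes équidistants*, Discrete Math. 6 (1973).

[DF] I. Dinur, E. Friedgut, *Intersecting families are essentially contained in juntas*, Combin. Probab. Comput. 18 (2009).

[HM] A. J. W. Hilton, E. C. Milner, *Some intersection theorems for systems of finite sets*, Quart. J. Math. 18 (1967).

[M] A. Moon, *An analogue of the Erdős–Ko–Rado theorem for the Hamming schemes H(n,q)*, J. Combin. Theory Ser. A 32 (1982).

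[Sa] A. Sárközy, *On sums and products of residues modulo p*, Acta Arith. 118 (2005).

[Se] B. Segre, *Ovals in a finite projective plane*, Canad. J. Math. 7 (1955).
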